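# The aerotaxis boundary layer to all orders, uniformly in the boundary value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\varepsilon^2\Delta u=m\,ue^u/\int_\Omega e^u$ in a smooth bounded domain, with $u=b$ on the boundary. For fixed $b$, two terms of the profile, slope and thickness of the boundary layer were known. We obtain expansions to every order, with explicit third terms and with error constants independent of $\varepsilon$, $m$, $b$ and of the level at which thickness is measured. The uniformity yields two sharp thresholds. For fixed $m$, the bacteria condense on the boundary at $b=2\log\frac1\varepsilon+\log\log\frac1\varepsilon+O(1)$, and the oxygen layer disappears at $b=4\log\frac1\varepsilon+\log\log\frac1\varepsilon+O(1)$. The expansions hold throughout the range in which the layer exists. In dimensions $N\ge2$ we also prove that slope and thickness are monotone under dilation, for every domain and every $\varepsilon>0$.

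## 1. The problem and previous results

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded $C^\infty$ domain, and let $\varepsilon,m,b>0$. Consider

$$
\varepsilon^2\Delta u=\frac{m}{\int_\Omega e^u}\,ue^u\ \text{ in }\Omega,\qquad u=b\ \text{ on }\partial\Omega. \tag{1}
$$

This is the stationary, fluid-free form of the aerotaxis model of [8]. The function $u$ is the oxygen concentration, and $v=me^u/\int_\Omega e^u$ is the bacterial density. In unscaled variables, $b$ is the product of the chemotactic sensitivity and the boundary oxygen level, so large $b$ means strong chemotaxis.

The best previous results are the following.

* Lee, Wang and Yang [7] proved existence, uniqueness and layer formation. Their main theorem concerns a ball $B_R$. It gives two-term expansions of the profile, boundary slope and thickness, and monotonicity of the thickness in $R\le R_0$ for small $\varepsilon$.
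* Lee, Moon, Wang and Yang [5] extended the expansions to smooth domains. Their coefficients involve mean curvature, volume and surface area.
* Lee, Moon and Yang [6] treated a general class of nonlocal equations with Robin or Dirichlet data. They expanded $u$ and its normal derivative to two terms, uniformly near $\partial\Omega$, and the nonlocal integral up to $o(\varepsilon^2)$.

In these results $b$ is fixed, so the layer contains only a fraction $O(\varepsilon)$ of the bacteria.

For *local* equations with fixed data, higher-order layer expansions are classical [2, 3, 4]. The main new point here is uniformity in $b\in(0,\infty)$. It covers regimes where the layer holds a positive fraction, or almost all, of the bacteria. There even the leading terms of the fixed-$b$ formulas cease to hold.

As in [6, 7], we reduce (1) to a local problem and a scalar equation. We study the local problem in the Keller–Osserman variable $G(u)$ defined below, which is familiar from the theory of boundary blow-up solutions [1].

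## 2. Results

### Notation

Put $V=|\Omega|$, $P=|\partial\Omega|$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Near the boundary write $x=y-d\,\nu(y)$, where $y\in\partial\Omega$ and $\nu$ is the outer normal. Let $\kappa_i(y)$ be the principal curvatures, positive for a ball, and put $H=\sum\kappa_i$ and $S=\sum\kappa_i^2$. Define

$$
f(u)=ue^u,\quad F(u)=(u-1)e^u+1,\quad p=\sqrt{2F},\quad G(u)=\int_u^\infty\frac{dz}{p(z)},\quad U=G^{-1},
$$

$$
B_1(u)=\int_0^up,\qquad B_2(u)=\int_0^u\frac{B_1}{p},\qquad A=A(b)=\int_0^b\frac{e^z-1}{p(z)}\,dz=p(b)-\tfrac12B_1(b).
$$

The last equality follows from $e^z-1=f(z)-F(z)$. We have $A\sim b$ as $b\to0$, and $A\sim\sqrt{2/b}\,e^{b/2}$ as $b\to\infty$.

For the solution $u$ of (1), put

$$
\eta=\frac{\varepsilon}{\sqrt m},\qquad \delta^2=\eta^2\int_\Omega e^u,
$$

so that $\delta^2\Delta u=f(u)$. Finally put

$$
a=G(b),\qquad t=d/\delta,\qquad s=a+t,\qquad \sigma(s)=\min(1,s).
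$$

**Convention.** Except in Corollary 3, constants depend only on $\Omega$, on the order of the expansion, and on the bound $\Lambda$ where one appears. They do not depend on $\varepsilon$, $m$, $b$ or the level $c$.

Theorem 1 describes the layer in terms of $\delta$, and Theorem 2 determines $\delta$ from the data.

**Theorem 1 (profile, slope and thickness).** There are smooth functions $\varphi_j(y,t)$ and $\ell_j(y,\tau)$, $j\ge1$, computed recursively by quadratures from $b$ and the local geometry of $\partial\Omega$, such that

$$
|\varphi_j|\le C_j\,t\,\sigma(s)(1+t)^{j-1},\qquad |\ell_j|\le C_j\,\tau(1+\tau)^{j-1}.
$$

For every $k\ge1$ there is $c_k>0$ such that the following hold, with $w_k=s+\sum_{j=1}^k\delta^j\varphi_j(y,t)$.

**(i)** If $\delta+d(x)\le c_k$, then

$$
|G(u)-w_k|\le C\sigma(s)\,d\,(\delta+d)^k,\qquad
\delta\,|\nabla(u-U(w_k))|\le C|U'(s)|\,\sigma(s)(\delta+d)^{k+1}.
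$$

In particular, $|u-U(w_k)|\le C\delta^{k+1}(1+t)^{k+1}e^{-t}\min(1,b)$.

**(ii)** If $\delta\le\Lambda$, then on $\partial\Omega$

$$
\partial_\nu u=\frac{p(b)}{\delta}\Big(1+\sum_{j=1}^k\delta^j\partial_t\varphi_j(y,0)\Big)+O\big(\delta^k\min(1,b)\big).
$$

**(iii)** Let $0<c<b$ and $\tau=G(c)-G(b)$. If $\delta(1+\tau)\le c_k$, then $\{u=c\}$ is a smooth graph $\{y-d_c(y)\nu(y):y\in\partial\Omega\}$, and

$$
d_c(y)=\delta\tau+\sum_{j=1}^k\delta^{j+1}\ell_j(y,\tau)+O\big(\delta^{k+2}\tau(1+\tau)^k\big).
$$

Let $q$ and $r$ denote $B_1/p^2$ and $B_2/p^2$, evaluated at $U(a+t)$. The first coefficients are

$$
\begin{gathered}
\ell_1=H\int_0^\tau q\,dt,\qquad 
\ell_2=\int_0^\tau\Big[H^2\big(\tfrac32q^2-r\big)+S(r+tq)\Big]dt,\\
\varphi_1=-\ell_1,\qquad \varphi_2=\ell_1\partial_\tau\ell_1-\ell_2\qquad(\text{at }\tau=t).
\end{gathered} \tag{2}
$$

To state the next result, define $\delta_*>0$ and $\theta\in(0,1)$ from the data by

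$$
\delta_*^2=\eta^2(V+PA\,\delta_*),\qquad \theta=\frac{PA\,\delta_*}{V+PA\,\delta_*}.
$$

Then

$$
\max(\eta\sqrt V,\eta^2PA)\le\delta_*\le\eta\sqrt V+\eta^2PA,\qquad \frac{\theta^2}{1-\theta}=\frac{(\eta PA)^2}{V}. \tag{3}
$$

For $j\ge1$ put

$$
\Phi_j(b)=p(b)\int_{\partial\Omega}\partial_t\varphi_j(y,0),\qquad 
M_j=\Phi_j(b)+\frac{j-1}{2}\int_0^b\Phi_j(b')\,db'.
$$

By (2), with $p,B_1,B_2$ evaluated at $b$,

$$
M_1=\Phi_1=-\frac{B_1}{p}\int_{\partial\Omega}H,\qquad 
\Phi_2=\int_{\partial\Omega}\Big[(H^2-S)\frac{B_2}{p}-H^2\frac{B_1^2}{2p^3}\Big].
$$

**Theorem 2 (the nonlocal term).** We have $|M_j|\le C_jb$. Let $k\ge0$.

**(i)** If $\delta\le\Lambda$, then

$$
\int_\Omega e^u=V+PA\,\delta+\sum_{j=1}^kM_j\delta^{j+1}+O\big(\delta^{k+2}\sqrt{b\,p(b)}\big).
$$

**(ii)** There is $c_k'>0$ such that, whenever $\delta_*\le c_k'$,

$$
\delta=\delta_*\Big(1+\theta\sum_{j=1}^k\gamma_j\delta_*^j+O(\theta\delta_*^{k+1})\Big).
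$$

The $\gamma_j$ are determined algebraically by (13) below and satisfy $|\gamma_j|\le C_j$. In particular, $\gamma_1=M_1/((2-\theta)PA)$.

Thus the only small parameter needed is $\eta+\eta^2A(b)$. For fixed data we obtain ordinary power series.

**Corollary 3.** Fix $m$, $b$ and $c$. Then $\int_\Omega e^u$, $\varepsilon\,\partial_\nu u$, $d_c$, and $u(y-\varepsilon z\nu(y))$ for bounded $z\ge0$ have complete asymptotic expansions in powers of $\varepsilon$, uniformly in $y$. Put $\alpha=\varepsilon\sqrt{V/m}$, $n_0=PA/V$ and $n_j=M_j/V$. With $p,B_1,B_2$ evaluated at $b$,

$$
\frac1V\int_\Omega e^u=1+n_0\alpha+\Big(\frac{n_0^2}{2}+n_1\Big)\alpha^2+\Big(\frac{n_0^3}{8}+\frac{3n_0n_1}{2}+n_2\Big)\alpha^3+O(\alpha^4),
$$

$$
\partial_\nu u=\frac p\alpha-\Big(\frac{n_0p}{2}+\frac{HB_1}{p}\Big)+\Big[\Big(\frac{n_0^2}{8}-\frac{n_1}{2}\Big)p+(H^2-S)\frac{B_2}{p}-\frac{H^2B_1^2}{2p^3}\Big]\alpha+O(\alpha^2),
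$$

$$
d_c=\tau\alpha+\Big(\frac{n_0\tau}{2}+\ell_1\Big)\alpha^2+\Big[\Big(\frac{n_0^2}{8}+\frac{n_1}{2}\Big)\tau+n_0\ell_1+\ell_2\Big]\alpha^3+O(\alpha^4).
$$

For a ball, the first two terms of the last two formulas are those of [7], whose constant $\mathbf J(b)$ equals $-A(b)$.

**Theorem 4 (two sharp thresholds).** Consider any sequence of data $(\varepsilon,m,b)$ with $\eta\to0$.

**(i)** A boundary layer forms, in the sense that $u/\min(1,b)\to0$ locally uniformly in $\Omega$, if and only if $\eta^2A(b)\to0$.

**(ii)** If $\eta^2A(b)$ is bounded, then $\delta/\delta_*\to1$, and for every $g\in C(\overline\Omega)$,

$$
\frac1m\int_\Omega gv-\frac{1-\theta}{V}\int_\Omega g-\frac{\theta}{P}\int_{\partial\Omega}g\longrightarrow0.
$$

**(iii)** If $\eta^2PA(b)\to L\in(0,\infty)$, then $u$ converges locally uniformly to the minimal positive solution of $L^2\Delta u=ue^u$ that tends to $+\infty$ at $\partial\Omega$. If $\eta^2A(b)\to\infty$, then $\min u\to\infty$.

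So $\theta$ is asymptotically the fraction of bacteria concentrated at the boundary. By (3), it passes from $0$ to $1$ when $\eta A\asymp1$, that is, when

$$
b=2\log\tfrac1\eta+\log\log\tfrac1\eta+O(1).
$$

From this threshold on, $\delta_*=\alpha/\sqrt{1-\theta}$ is no longer asymptotic to $\alpha$. The layer disappears when $\eta^2A\asymp1$, that is, when

$$
b=4\log\tfrac1\eta+\log\log\tfrac1\eta+O(1).
$$

By (3) and part (i), our small parameter tends to zero exactly when there is a layer.

**Theorem 5 (monotonicity for every $\varepsilon$).** Let $N\ge2$, fix any $\varepsilon,m,b>0$, and let $u_R$ solve (1) in $R\Omega$. For $y\in\partial\Omega$ and $0<c<b$, let $d_c(R,y)$ be the length of the maximal open segment that starts at $Ry$, has direction $-\nu(y)$, and lies in $\{x\in R\Omega:u_R>c\}$. Then, as functions of $R\in(0,\infty)$, the thickness $d_c(R,y)$ is strictly increasing and the slope $\partial_\nu u_R(Ry)$ is strictly decreasing.

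## 3. The local problem and global barriers

### Reduction to a scalar equation

For $\delta,b>0$, let $u_{\delta,b}$ solve $\delta^2\Delta u=f(u)$ in $\Omega$ with $u=b$ on $\partial\Omega$. By sub- and supersolutions and the maximum principle, this solution exists, is unique, and satisfies $0<u_{\delta,b}\le b$. It is smooth on $\overline\Omega$ and nondecreasing in $\delta$ and in $b$.

For $\delta_1<\delta_2$ and $u_i=u_{\delta_i,b}$ we have

$$
0\le u_2-u_1<2\log(\delta_2/\delta_1). \tag{4}
$$

Indeed, at a positive maximum of $u_2-u_1$ we have $\delta_2^{-2}u_2e^{u_2}\le\delta_1^{-2}u_1e^{u_1}$ and $u_1<u_2$.

Put $I(\delta)=\int_\Omega e^{u_{\delta,b}}$. By (4), $I(\delta)/\delta^2$ is continuous and strictly decreasing from $\infty$ to $0$. Hence the solution of (1) is $u_{\delta,b}$, where $\delta$ is the unique root of

$$
\delta^2=\eta^2I(\delta). \tag{5}
$$

This root increases with $\eta$. We shall prove Theorem 1 and Theorem 2(i) for $u=u_{\delta,b}$, with $\delta$ and $b$ independent parameters.

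### The one-dimensional profile

The function $p$ is smooth on $[0,\infty)$, and $p(u)=u+O(u^2)$ at $0$. As $u\to\infty$ we have $p\sim\sqrt{2u}\,e^{u/2}$, $p^{(j)}/p\to2^{-j}$ and $G\sim2/p$. Also $U'=-p(U)$ and $U''=f(U)$. Consequently

$$
e^{-G(u)}\asymp\min(1,u),\qquad \sigma(s)|U'(s)|\asymp e^{-s}. \tag{6}
$$

Set $h=-U''/U'=p'(U)$.

**Lemma 6.** For all $s>0$ and $j\ge0$,

$$
h(s)\ge\frac1{\sigma(s)},\qquad |h^{(j)}(s)|\le \frac{C_j}{s^{j}\sigma(s)}.
$$

*Proof.* We have $h^{(j)}=((-p\,\partial_u)^jp')(U)$. As $s\to0$, this is $O(p(U)^{j+1})=O(s^{-j-1})$. As $s\to\infty$, we have $h\to1$, and $h^{(j)}=O(U)=O(e^{-s})$ for $j\ge1$. This proves the upper bounds.

The function $p^3p''=2Ff'-f^2$ vanishes at $0$ and has derivative $2Ff''\ge0$. So $p'\ge p'(0)=1$, which gives $h\ge1$.

Next, $f^2-Ff'=e^u(e^u-1-u)\ge0$. Thus $F$, and hence $p$, is log-concave: $pp''\le p'^2$. Therefore $1/p'(u)=\int_u^\infty p''/p'^2\le G(u)$, which gives $h(s)\ge1/s$. ∎

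For a positive function $W$, define

$$
Q[W]=\delta^2\Delta W-h(W)\big(\delta^2|\nabla W|^2-1\big).
$$

Then $\delta^2\Delta U(W)-f(U(W))=U'(W)Q[W]$. So $w:=G(u)$ satisfies $Q[w]=0$, with $w=a$ on $\partial\Omega$.

Since $U'<0$ and $f$ increases on $(0,\infty)$, the weak comparison principle takes the following form. If $W\in C^{1,1}$ is positive, $Q[W]\ge0$ a.e. in an open subset of $\Omega$, and $W\le w$ on the boundary of that subset, then $W\le w$ inside. The same holds with the last three inequalities reversed.

### Barriers valid for all $\delta$ and $b$

Fix $d_0>0$ such that $\partial\Omega$ has a smooth two-sided tubular neighbourhood of radius $2d_0$. Let $\zeta$ be a smooth function of $d$ with derivative in $[0,1]$, equal to $d$ for $d\le d_0$ and constant for $d\ge3d_0/2$. Put $K=\max(\|\Delta\zeta\|_\infty,N/d_0)$ and

$$
Z_-(s)=\frac1{1+K\delta\,\sigma(s)},\qquad Z_+(s)=1+K\delta\,\sigma\big((1+K\delta)s\big).
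$$

Let $W_\pm$ solve $\delta W_\pm'=Z_\pm(W_\pm)$ on $[0,\infty)$, with $W_\pm(0)=a$.

**Lemma 7.** For all $\delta,b>0$, we have $W_-(\zeta)\le w\le W_+(d)$ in $\Omega$.

*Proof.* Write $\varkappa=K\delta$. For a smooth function $\rho\ge0$, put $W=W_\pm(\rho)$ and $Z=Z_\pm(W)$. Then, almost everywhere,

$$
Q[W]=ZZ'|\nabla\rho|^2+\delta Z\Delta\rho+h(W)\big(1-Z^2|\nabla\rho|^2\big).
$$

For the lower bound take $\rho=\zeta$ and $Z=Z_-$. Where $W<1$, we have $Z'=-\varkappa Z^2$ and $(1-Z^2)/W=\varkappa(Z^2+Z)$. Lemma 6 gives

$$
Q[W]\ge-\varkappa Z^3-\varkappa Z+\varkappa(Z^2+Z)\ge0.
$$

Almost everywhere else, $Q[W]\ge-\varkappa Z+1-Z^2=Z-Z^2\ge0$. Since $W=a$ on $\partial\Omega$, comparison applies.

For the upper bound fix $x_0\in\Omega$ and a nearest boundary point $y$. Take $\rho(x)=|x-y-d_0\nu(y)|-d_0$ and $Z=Z_+$. On $\overline\Omega$ we have $\rho\ge0$, $|\nabla\rho|=1$ and $\Delta\rho\le K$. Moreover $\rho(x_0)=d(x_0)$.

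Where $(1+\varkappa)W<1$, we have $Z=1+\mu W$ with $\mu=\varkappa(1+\varkappa)$, so

$$
Q[W]\le\mu Z+\varkappa Z-\mu(Z+1)=\varkappa Z-\mu\le0.
$$

Almost everywhere else, $Z=1+\varkappa$ and $Q[W]\le\varkappa Z+1-Z^2=-\varkappa$. Since $W\ge a$ on $\partial\Omega$, comparison gives the claim at $x_0$. ∎

In particular,

$$
\frac{\zeta}{\delta(1+K\delta)}\le w-a\le\frac{(1+K\delta)d}{\delta}\ \text{ in }\Omega,\qquad |w-s|\le Kd\ \text{ for }d\le d_0. \tag{7}
$$

Also $\delta\,\partial_\nu u/p(b)=\partial_tw(y,0)$ lies between $Z_-(a)$ and $Z_+(a)$. Hence

$$
\Big|\frac{\delta\,\partial_\nu u}{p(b)}-1\Big|\le K\delta(1+K\delta)\,\sigma(a). \tag{8}
$$

## 4. Construction of the coefficients

Write $T=1+t$, $\sigma=\sigma(s)$ and $D=t\partial_t$. For a weight $\mu(t,a)$, we write $g\in\mathcal O(\mu)$ if $g$ and each of its iterated derivatives with respect to $y$ and $D$ is bounded by a constant times $\mu$. The bounds must be uniform in $y\in\partial\Omega$, $t\ge0$ and $a>0$. If $g$ also depends on auxiliary parameters $\omega,\xi$, derivatives in these are included.

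Weights multiply under products. By Lemma 6, $h(s)\in\mathcal O(1/\sigma)$.

Call $\varphi$ *admissible of degree* $j$ if

$$
\varphi\in\mathcal O(t\sigma T^{j-1}),\qquad \varphi_t\in\mathcal O(\sigma T^{j-1}),\qquad \varphi_{tt}\in\mathcal O(T^{j-1}).
$$

Let $\mathcal L\varphi=\varphi_{tt}-2h(s)\varphi_t$.

**Lemma 8.** Let $g\in\mathcal O(T^n)$ with $n\ge0$. The problem $\mathcal L\varphi=g$, $\varphi(y,0)=0$ has a unique solution $\varphi=\mathcal Gg$ of polynomial growth in $t$. It is given by

$$
\varphi_t(y,t)=-\int_0^\infty\frac{U'(s+\rho)^2}{U'(s)^2}\,g(y,t+\rho)\,d\rho, \tag{9}
$$

and it is admissible of degree $n+1$. Moreover, $\mathcal G(-T^n)\ge C^{-1}t^{n+1}$ for $t\ge2$.

*Proof.* The function $\psi$ on the right of (9) solves $\psi_t-2h\psi=g$. The homogeneous solution $U'(s)^{-2}$ grows exponentially, which gives uniqueness.

Since $h(s)\ge\frac3{4s}+\frac14$, the kernel in (9) satisfies

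$$
\frac{U'(s+\rho)^2}{U'(s)^2}=\exp\Big(-2\int_s^{s+\rho}h\Big)\le\Big(\frac s{s+\rho}\Big)^{3/2}e^{-\rho/2}.
$$

Its integral against $(1+\rho)^n$ is therefore at most $C\min(1,s)$. So $|g|\le CT^n$ implies $|\psi|\le C\sigma T^n$.

By the equation, each $D^i\psi$ has polynomial growth. It solves $(\partial_t-2h)D^i\psi=g^{[i]}$, where

$$
g^{[0]}=g,\qquad g^{[i+1]}=Dg^{[i]}+g^{[i]}+2(h+Dh)D^i\psi.
$$

Thus $g^{[i]}$ is a linear combination of terms $D^lg$ and $(D^lh)(D^{l'}\psi)$ with $l'<i$. By induction, $|g^{[i]}|\le CT^n$, and then uniqueness and the kernel bound give $|D^i\psi|\le C\sigma T^n$.

Derivatives in $y$ commute with (9), so $\psi\in\mathcal O(\sigma T^n)$. The bounds for $\varphi=\int_0^t\psi$ and $\varphi_{tt}=2h\psi+g$ follow.

Finally, for $t\ge1$ the kernel is at least $e^{-C\rho}$, which gives the lower bound. ∎

In normal coordinates, $\Delta=\partial_d^2-\mathcal H(y,d)\partial_d+\Delta_d$, where

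$$
\mathcal H=\sum_i\frac{\kappa_i}{1-\kappa_id}=H+Sd+O(d^2).
$$

Here $\Delta_d$, and $|\cdot|_d$ below, refer to the metric of the parallel hypersurface at distance $d$. Hence

$$
\begin{aligned}
Q[s+\varphi]={}&\varphi_{tt}-\delta\mathcal H(y,\delta t)(1+\varphi_t)+\delta^2\Delta_{\delta t}\varphi\\
&-h(s+\varphi)\big(2\varphi_t+\varphi_t^2+\delta^2|\nabla_y\varphi|_{\delta t}^2\big).
\end{aligned} \tag{10}
$$

**Lemma 9.** Let $k\ge0$, and let $\varphi_1,\dots,\varphi_k,\chi$ be admissible of degrees $1,\dots,k,k+1$. Insert $\varphi=\sum_{j\le k}\delta^j\varphi_j+\gamma\chi$ into (10), with $\delta$ and $\gamma$ constant. After carrying out the differentiations, substitute $\delta=\omega/T$ and $\gamma=\xi/T^{k+1}$, and multiply by $T$. Call the result $\mathcal R(\omega,\xi;y,t)$. Then $\mathcal R\in\mathcal O(1)$ for $(\omega,\xi)$ in a neighbourhood of $0$ that is independent of $y,t,a$.

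*Proof.* After the substitution, the expressions for $\varphi$, $\varphi_t$ and $\varphi_{tt}$ belong to $\mathcal O(t\sigma/T)$, $\mathcal O(\sigma/T)$ and $\mathcal O(1/T)$, respectively. Also $\delta\in\mathcal O(1/T)$, and smooth functions of $(y,\delta t)=(y,\omega t/T)$ belong to $\mathcal O(1)$. So the first three terms of (10) belong to $\mathcal O(1/T)$, and the last bracket belongs to $\mathcal O(\sigma/T)$.

For small $\omega,\xi$ we have $|\varphi|\le s/2$ and $s+\varphi\in\mathcal O(s)$. Lemma 6 and the chain rule give $h(s+\varphi)\in\mathcal O(1/\sigma)$. So the last term of (10) also belongs to $\mathcal O(1/T)$. ∎

**The recursion.** Start from $w_0=s$. Suppose that $\varphi_1,\dots,\varphi_{j-1}$ are admissible of degrees $1,\dots,j-1$. Let $-g_j$ be the Taylor coefficient of $\delta^j$ in $Q[w_{j-1}]$, at fixed $(y,t)$. Lemma 9 with $\chi=0$ gives

$$
g_j=-T^{j-1}\,\partial_\omega^j\mathcal R(0,0)/j!\in\mathcal O(T^{j-1}).
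$$

Define $\varphi_j=\mathcal Gg_j$. By Lemma 8 it is admissible of degree $j$.

Adding $\delta^j\varphi_j$ leaves the lower Taylor coefficients of (10) unchanged, and adds $\mathcal L\varphi_j=g_j$ to the coefficient of $\delta^j$. So the Taylor coefficients of $Q[w_k]$ vanish through order $k$.

**The first two coefficients.** Let primes denote $t$-derivatives. From (10),

$$
g_1=H,\qquad g_2=St+H\varphi_1'+h\varphi_1'^2+2h'\varphi_1\varphi_1'.
$$

The definitions of $q$ and $r$ give $q'=2hq-1$ and $r'=2hr-q$. Put $\bar q=\int_0^tq$. Then $\varphi_1=-H\bar q$, and

$$
(\partial_t-2h)(r+tq)=-t,\qquad (\partial_t-2h)\big(q'\bar q-\tfrac12q^2+r\big)=2h'q\bar q+hq^2-q.
$$

By the uniqueness in Lemma 8,

$$
\varphi_2'=H^2\big(q'\bar q-\tfrac12q^2+r\big)-S(r+tq).
$$

Integrating gives the expressions for $\varphi_1$ and $\varphi_2$ in (2).

## 5. Proof of Theorem 1

**Step 1: the profile.** Apply Lemma 9 with $\chi=\mathcal G(-T^k)$. By construction, $\mathcal R(\omega,0)$ vanishes through order $k$ at $\omega=0$. Also $\partial_\xi\mathcal R(0,0)=T^{-k}\mathcal L\chi=-1$. Taylor's theorem gives, uniformly in $y,t,a$,

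$$
\mathcal R(\omega,\xi)=-\xi+O\big(|\omega|^{k+1}+|\xi|(|\omega|+|\xi|)\big). \tag{11}
$$

We work in the collar $0<d<d_1$ and assume $\delta\le d_1/2$, with a small $d_1\le\min(d_0,\frac12)$ to be chosen. In this collar, $\omega=\delta T=\delta+d\le2d_1$.

On $\{d=d_1\}$ we have $t\ge2$. There (7), the bounds on $\varphi_j$ and Lemma 8 give

$$
|w-w_k|\le C_1d_1,\qquad \delta^{k+1}\chi\ge d_1^{k+1}/C_2,
$$

with $C_1,C_2$ independent of $d_1$. Put

$$
\Gamma=C_1C_2d_1^{-k},\qquad w^\pm=w_k\pm\Gamma\delta^{k+1}\chi.
$$

Then $w^-\le w\le w^+$ on $\{d=d_1\}$, and all three functions equal $a$ on $\partial\Omega$.

The functions $w^\pm$ correspond to $\xi=\pm\Gamma\omega^{k+1}=O(d_1)$. So for small $d_1$ they are at least $s/2$, and (11) gives

$$
T\,Q[w^\pm]=\mp\Gamma\omega^{k+1}\big(1+O(\Gamma^{-1}+d_1)\big).
$$

Since $k\ge1$, we can fix $d_1=d_1(\Omega,k)$ so small that the last factor is positive. Comparison yields

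$$
|w-w_k|\le\Gamma\delta^{k+1}\chi\le C\delta^{k+1}t\,\sigma T^k=C\sigma\,d\,\omega^k. \tag{12}
$$

This is the first estimate in (i).

For small $\omega$, both $w$ and $w_k$ lie within $Cd\sigma\le\sigma/2$ of $s$. Since $(\log|U'|)'=-h=O(1/\sigma)$, the function $|U'|$ is comparable to $|U'(s)|$ on that range. Together with (6), this gives the stated bound on $|u-U(w_k)|$.

**Step 2: the gradient.** Let $X=u-U(w_k)$. It vanishes on $\partial\Omega$ and satisfies

$$
\delta^2\Delta X=f(U(w))-f(U(w_k))-U'(w_k)Q[w_k].
$$

We have $d\le\sigma\omega$ and $f'(U)=h^2-h'=O(\sigma^{-2})$. By (11), $|Q[w_k]|\le C\omega^{k+1}$. Hence (12) implies

$$
|X|+\delta^2\sigma^2|\Delta X|\le C|U'(s)|\,\sigma^2\omega^{k+1}.
$$

Fix $x_0$ with $\omega(x_0)$ small, and put $\varrho=\delta\sigma(s(x_0))/4$. On $B(x_0,\varrho)\cap\Omega$, the quantities $\sigma$, $\omega$ and $|U'(s)|$ are comparable to their values at $x_0$. The rescaled interior and boundary gradient estimates for Poisson's equation give

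$$
\varrho\,|\nabla X(x_0)|\le C(\Omega)\sup_{B(x_0,\varrho)\cap\Omega}\big(|X|+\varrho^2|\Delta X|\big).
$$

This proves the gradient estimate in (i). Since $\partial_tw_k=1+O(\omega)$, it also shows that $\partial_du<0$ wherever $\omega$ is small enough.

**Step 3: the slope.** Divide (12) by $t$ and let $t\to0$. This gives

$$
|\partial_t(w-w_k)(y,0)|\le C\delta^{k+1}\sigma(a).
$$

By (6), $p(b)\sigma(a)\asymp\min(1,b)$. This proves (ii) for $\delta\le d_1/2$. For $d_1/2<\delta\le\Lambda$, it follows directly from (8) and $|\partial_t\varphi_j(y,0)|\le C\sigma(a)$.

**Step 4: the thickness.** Let $\hat\omega=\delta(1+\tau)$ be small. By (7), every point with $u=c$, that is, with $w-a=\tau$, lies in the collar and has $t=\tau(1+z)$ with $|z|\le K\delta$. Also by (7), $w-a>\tau$ at $t=2\tau$. By Step 2 and the implicit function theorem, the level set is a smooth graph over all of $\partial\Omega$.

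On this graph, (12) reads

$$
z+Y(z,\hat\omega)=O\Big(\frac{\hat\omega^{k+1}}{1+\tau}\Big),\qquad 
Y(z,\hat\omega)=\sum_{j=1}^k\hat\omega^j\,\frac{\varphi_j(y,\tau(1+z))}{\tau(1+\tau)^j}.
$$

By admissibility, $(1+\tau)Y$ and all its $(z,\hat\omega)$-derivatives are uniformly bounded for $|z|\le\frac12$ and $|\hat\omega|\le1$. Moreover $Y(z,0)=0$.

So for small $\hat\omega$ we have $1+Y_z\ge\frac12$, and $z+Y=0$ has a unique root $z_*(\hat\omega)$ in $[-\frac12,\frac12]$. Implicit differentiation shows that all derivatives of $z_*$ are $O(1/(1+\tau))$. Also $|z-z_*|\le C\hat\omega^{k+1}/(1+\tau)$.

Since $d_c=\delta\tau(1+z)$, Taylor's theorem proves (iii) with

$$
\ell_j=\tau(1+\tau)^j\,z_*^{(j)}(0)/j!.
$$

These functions do not depend on $k\ge j$. In particular, $\ell_1=-\varphi_1$ and $\ell_2=\varphi_1\varphi_1'-\varphi_2$, which completes the proof of (2). ∎

## 6. Proofs of Theorem 2 and Corollary 3

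**Proof of Theorem 2(i).** Since $e^u-1=f(u)-F(u)$,

$$
I(\delta)-V=\delta^2\int_{\partial\Omega}\partial_\nu u-\int_\Omega F(u).
$$

We recover the last integral from the boundary flux, using the standard principle that asymptotics of a concave function can be differentiated.

Put $\lambda=\delta^{-2}$ and

$$
\mathcal E(\lambda,b)=\int_\Omega\Big(\tfrac12|\nabla u_{\delta,b}|^2+\lambda F(u_{\delta,b})\Big).
$$

The operator $-\Delta+\lambda f'(u)$ with Dirichlet conditions is invertible, so $u_{\delta,b}$ depends smoothly on $b$. Integration by parts gives $\partial_b\mathcal E=\int_{\partial\Omega}\partial_\nu u$.

Since $F$ is convex on $[0,\infty)$, $u_{\delta,b}$ minimizes this energy among nonnegative functions with boundary value $b$. Thus $\mathcal E(\lambda,0+)=0$, and

$$
\mathcal E(\lambda',b)\le\mathcal E(\lambda,b)+(\lambda'-\lambda)\int_\Omega F(u_{\delta,b})\qquad\text{for all }\lambda'>0. \tag{$*$}
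$$

Let $n=2k+1$, $\Phi_0=Pp$ and $e_j=\int_0^b\Phi_j$. Then $e_0=PB_1(b)\le2Pp(b)$. For $j\ge1$ we have $|\Phi_j|\le C\min(1,b)$, so $|e_j|+|M_j|\le Cb$. Recall also that $b\le p(b)$.

Integrate Theorem 1(ii) over $\partial\Omega$, and then over boundary values in $(0,b)$. This is permitted because the estimate is uniform in $b$. For $\delta\le2\Lambda$ we get

$$
\mathcal E(\lambda,b)=\Pi(\lambda)+O(\delta^nb),\qquad \Pi(\lambda)=\sum_{j=0}^ne_j\lambda^{(1-j)/2},\qquad \lambda^2|\Pi''(\lambda)|\le \frac{Cp(b)}{\delta}.
$$

Now let $\delta\le\Lambda$, and use $(*)$ with $\lambda'=(1\pm\iota)\lambda$, where $0<\iota\le\frac12$. This gives

$$
\lambda\,\Big|\int_\Omega F(u)-\Pi'(\lambda)\Big|\le C\Big(\frac{\iota\,p(b)}{\delta}+\frac{\delta^nb}{\iota}\Big).
$$

Choose $\iota=\frac12(\delta/\Lambda)^{k+1}\sqrt{b/p(b)}$. The terms of $\Pi'$ with $j>k$ are $O(\delta^{k+2}b)$, so

$$
\int_\Omega F(u)=\sum_{j=0}^k\frac{1-j}{2}\,e_j\,\delta^{j+1}+O\big(\delta^{k+2}\sqrt{b\,p(b)}\big).
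$$

On the other hand, Theorem 1(ii) gives

$$
\delta^2\int_{\partial\Omega}\partial_\nu u=\sum_{j=0}^k\Phi_j\delta^{j+1}+O(\delta^{k+2}b).
$$

Subtracting, and using $\Phi_0-e_0/2=PA$, proves (i). ∎

**Proof of Theorem 2(ii).** Put $\beta=\sqrt{b\,p(b)}/A(b)$ and $\mu_j=M_j/(PA)$. The function $\beta$ is bounded on $(0,\infty)$ and tends to $0$ as $b\to\infty$. Also $|\mu_j|\le C_j\beta$.

By (5), $\delta/\delta_*$ is the unique point where the strictly decreasing function

$$
\Psi(x)=\frac{\eta^2I(x\delta_*)}{(x\delta_*)^2}
$$

equals $1$. We have $\eta^2V=(1-\theta)\delta_*^2$ and $\eta^2PA=\theta\delta_*$. So for $\delta_*\le\Lambda$ and $\frac12\le x\le2$, part (i) gives

$$
x^2\Psi(x)=1-\theta+\theta x+\theta\sum_{j=1}^k\mu_j\delta_*^jx^{j+1}+O(\theta\beta\delta_*^{k+1}).
$$

First take $k=0$. If $\beta\delta_*$ is small, then $\Psi(\frac12)>1>\Psi(2)$, so the root lies in $(\frac12,2)$. At the root, $(x-1)(x+1-\theta)=O(\theta\beta\delta_*)$. Hence

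$$
|\delta/\delta_*-1|\le C\theta\beta\delta_*\qquad\text{if }\delta_*\le\Lambda\text{ and }\beta\delta_*\text{ is sufficiently small}. \tag{$**$}
$$

For small $\delta_*$ we may therefore write $\delta/\delta_*=1+\theta z$ with $z=O(\delta_*)$. Up to an error $O(\delta_*^{k+1})$, the number $z$ satisfies

$$
z(2-\theta+\theta z)=\sum_{j=1}^k\mu_j\delta_*^j(1+\theta z)^{j+1}. \tag{13}
$$

At $z=\delta_*=0$, the $z$-derivative of the difference of the two sides is $2-\theta\ge1$. The parameters $\theta$ and $\mu_j$ range over a bounded set. By the implicit function theorem, (13) has a small root that is analytic in $\delta_*$, with bounds uniform in these parameters. This root differs from $z$ by $O(\delta_*^{k+1})$. Taking $\gamma_j$ to be its Taylor coefficients proves (ii). ∎

**Proof of Corollary 3.** For fixed $m$ and $b$ we have $\delta\sim\alpha$. By (5) and Theorem 2(i), for every $k$,

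$$
\frac{\delta^2}{\alpha^2}=1+\sum_{j=0}^kn_j\delta^{j+1}+O(\delta^{k+2}).
$$

Successive substitution gives a complete expansion of $\delta$ in powers of $\alpha$, beginning with

$$
\delta=\alpha+\frac{n_0}{2}\alpha^2+\Big(\frac{n_0^2}{8}+\frac{n_1}{2}\Big)\alpha^3+O(\alpha^4).
$$

Insert this into Theorems 1 and 2(i). For the slope, use $\varphi_1'=-Hq$ and $\varphi_2'=(H^2-S)r-\frac12H^2q^2$ at $t=0$. ∎

## 7. Proof of Theorem 4

**Part (ii).** It suffices to prove the claims along a further subsequence of any given subsequence. By (3), we may assume that either $\delta_*\to0$, or $\delta_*\to L\in(0,\infty)$ and $b\to\infty$. In both cases $\beta\delta_*\to0$, so $(**)$ gives $\delta/\delta_*\to1$.

Let $E(s)=e^{U(s)}-1$. This function is decreasing, $E(s)\le Ce^{-s}$ for $s\ge1$, and $\int_a^\infty E=A$. Fix $d_1\in(0,d_0)$. We claim that

$$
\frac1{\delta A}\int_0^{d_1}E(W_\pm(\rho))\,d\rho=\frac1A\int_a^{W_\pm(d_1)}\frac{E(s)}{Z_\pm(s)}\,ds\to1,\qquad \frac{E(W_-(d_1))}{\delta A}\to0. \tag{14}
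$$

Suppose first that $\delta\to0$. Then $Z_\pm\to1$ uniformly, and eventually $W_\pm(d_1)\ge a+d_1/(2\delta)$. By (6), $e^{-a}\le CA$. So both $E(W_\pm(d_1))$ and $\int_{W_\pm(d_1)}^\infty E$ are at most $CAe^{-d_1/(2\delta)}$, and (14) follows.

Suppose next that $\delta\to L$ and $b\to\infty$. Then $a\to0$ and $A\to\infty$, so the probability measures $A^{-1}E\,ds$ on $(a,\infty)$ concentrate at $s=0$. The numbers $W_\pm(d_1)$ stay bounded away from $0$. The functions $1/Z_\pm$ are uniformly bounded and equal $1+O(s)$. Again (14) follows.

By Lemma 7,

$$
E(W_+(d))\le e^u-1\le E(W_-(d))\quad\text{for }d\le d_1,
$$

and $0\le e^u-1\le E(W_-(d_1))$ elsewhere. The Jacobian of the normal coordinates in the collar is $1+O(d_1)$. Use (14) and the uniform continuity of $g$, and then let $d_1\to0$. We obtain

$$
\int_\Omega g\,e^u=\int_\Omega g+\delta A\Big(\int_{\partial\Omega}g+o(1)\Big).
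$$

Dividing by the same formula for $g=1$, and using $\delta/\delta_*\to1$, proves (ii).

**Part (iii).** If $\eta^2PA\to L$, then $b\to\infty$, and $\delta\to L$ by (3) and part (ii). By (4), $u-u_{L,b}\to0$ uniformly.

The functions $u_{L,b}$ increase with $b$. By (7), they are bounded by $U\big(\zeta/(L(1+KL))\big)$. By elliptic estimates they converge locally uniformly to a positive solution of $L^2\Delta u=f(u)$. This limit dominates every $u_{L,b}$, so it blows up at $\partial\Omega$. By comparison, every positive blow-up solution dominates every $u_{L,b}$, so the limit is minimal.

Now suppose $\eta^2A\to\infty$. For any $L>0$, define $\eta'$ by $\eta'^2PA=L$. Eventually $\eta'<\eta$. The root of (5) increases with $\eta$, so the previous case gives $\liminf\delta\ge L$. Hence $\delta\to\infty$, and also $a\to0$.

The function $U\big(a+(x_1-\inf_\Omega x_1)/\delta\big)$ solves the local equation and is at most $b$. By comparison,

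$$
\min u\ge U\big(a+\operatorname{diam}(\Omega)/\delta\big)\to\infty.
$$

**Part (i).** If $\eta^2A\to0$, then $\delta\to0$. By (7), $w-a\to\infty$ locally uniformly. By (6), $\min(1,u)/\min(1,b)\asymp e^{-(w-a)}$, so $u/\min(1,b)\to0$ locally uniformly.

If $\eta^2A\not\to0$, then part (iii) applies along a subsequence. Along it, $u$ has a positive or infinite limit at every point of $\Omega$. ∎

## 8. Proof of Theorem 5

The function $\tilde u_R(x)=u_R(Rx)$ solves (1) in $\Omega$, with $\eta$ replaced by $\eta R^{(N-2)/2}$. For $N\ge2$ this parameter is nondecreasing in $R$. By (4) and (5), $\tilde u_R$ is pointwise nondecreasing in $R$, and its boundary value is always $b$.

It follows that $d_c(R,y)/R$ is positive and nondecreasing in $R$. It also follows that $R\,\partial_\nu u_R(Ry)=\partial_\nu\tilde u_R(y)$ is nonincreasing, and this quantity is positive by Lemma 7. Both assertions follow. ∎

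**Remark.** The thickness assertion fails for $N=1$. On $(-R,R)$, the central value $\mu=u_R(0)$ decreases from $b$ to $0$ as $R$ increases. For $\mu\le c$, the first integral of the equation and (5) give

$$
\delta=2\eta^2\int_\mu^b\frac{e^z\,dz}{\sqrt{2F(z)-2F(\mu)}},\qquad d_c=\delta\int_c^b\frac{dz}{\sqrt{2F(z)-2F(\mu)}}.
$$

Here $\delta$ is a smooth positive function of $\mu\in(0,b)$, while the $\mu$-derivative of the last integral tends to $+\infty$ as $\mu\uparrow c$. So $d_c$ decreases in $R$ on an interval of radii of order $\eta^2$. In particular, for $N=1$ the monotonicity statement on $(0,R_0]$ in [7] must exclude such small radii.
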